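\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\ve}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Pf}{\noindent{\bf Proof:} }

\title[A fully nonlinear porous medium equation]{On the non-uniqueness of solutions to a fully nonlinear porous medium equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

This paper concerns the Cauchy problem for a porous medium equation that is not in divergence form. We show that one continuous initial datum can give rise to a continuum of positive classical solutions. Our comparison argument is written with the logarithmic change of variables used by Bhattacharya and Marazzi \cite{BM} for the equation $\Delta_\infty\phi=(\phi^3)_t$.

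Let $n\ge1$, $m>1$ and $-1<\gamma<1$. The problem is
\begin{equation}\label{pb1}
u_t+\gamma|u_t|=\Delta(u^m)\ \text{ in }\R^n\times(0,\infty),\qquad u(x,0)=u_0(x),
\end{equation}
where $u_0\ge 0$ is bounded and continuous. The equation is known as the modified porous medium equation. For $m=2$ and $\gamma>0$ it describes a groundwater mound in a soil that retains part of the water, and it is a standard example of self-similarity of the second kind, see \cite{Ba,HV1}. For functions of one space variable it coincides, up to a change of the time scale, with
\begin{equation}\label{pb2}
u_t=F(D^2(u^m)),
\end{equation}
where $F$ is one of Pucci's extremal operators. See \cite{CS} for the regularity theory of equations of this kind.

When $\gamma=0$, uniqueness for (\ref{pb1}) is classical and rests on the divergence structure, see \cite{V}. The viscosity theories of Caffarelli and V\'azquez \cite{CV} and of Br\"andle and V\'azquez \cite{BV} also rely on weak solutions for uniqueness. When $\gamma\ne0$, mass is not conserved and these arguments do not apply. Hulshof and V\'azquez \cite{HV2} therefore built their theory on \emph{maximal} viscosity solutions, which are decreasing limits of solutions with strictly positive data. The same device is used in \cite{PV} for a porous medium equation driven by the infinity-Laplacian. As far as we know, it has remained open whether the word ``maximal'' can be dropped from the uniqueness statement for (\ref{pb1}).

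We mention two related lines of work. Uniqueness fails for $u_t=u\Delta u-c|\nabla u|^2$, $c\ge0$, see \cite{BDU}, but there the gradient term does not have the sign that it has in the pressure form of the porous medium equation. For Trudinger's doubly nonlinear equation, which is in divergence form, uniqueness without positivity has recently been proved in \cite{ALP,AP}.

We answer the question in the negative in each of the following cases:
\begin{itemize}
\item[(i)] $\gamma\neq0$ is arbitrary and $m$ is large enough, depending on $\gamma$;
\item[(ii)] $m>1$ is arbitrary and $\gamma$ is close enough to $1$, depending on $m$.
\end{itemize}
In both cases there is a continuous periodic $u_0\ge0$ for which (\ref{pb1}) has a continuum of bounded solutions. They are continuous up to $t=0$, they are \emph{strictly positive and classical} for $t>0$, and they tend to different constants as $t\to\infty$. No free boundary is present for $t>0$, so the failure does not depend on how generalized solutions are defined. Thus the standard equation $\gamma=0$ is the only member of the family for which uniqueness holds for every $m>1$. The same examples apply to (\ref{pb2}).

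In the variable $\eta=\log u$, as in \cite{BM}, the scaling of the equation becomes a translation, so that positive solutions can be compared through their quotient. In our setting a translation in $\eta$ has to be accompanied by a change of time. It follows that the constant $\M[f]$ to which the solution with positive periodic data $f$ converges is a monotone and homogeneous mean of $f$. In other words, $\xi\mapsto\log\M[e^\xi]$ behaves like a nonlinear expectation. For $\gamma=0$, $\M$ is the arithmetic mean and Jensen's inequality gives $\M[f^q]\le\M[f]^q$ for $0<q<1$. We prove that uniqueness fails as soon as this inequality fails for a single pair $f,q$. The datum is obtained by running a stopped random walk in the variable $\eta$, with one step for each of a sequence of spatial scales. It is a nonlinear relative of the multiplicative cascades of \cite{KP}.

The paper is arranged as follows. Section 2 fixes the notation and quotes the regularity theory. Section 3 contains the comparison principle and two estimates. In Section 4 we study the mean $\M$ and rapidly oscillating data. The non-uniqueness criterion and the main result are Theorems \ref{crit} and \ref{main} in Section 5. The computations that verify the criterion are placed in Appendix I (Section 6) for $\gamma>0$ and in Appendix II (Section 7) for $\gamma<0$.

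\section{Notations and preliminary results}

Our solutions depend on $x_1$ and $t$ only, so we take $n=1$ from now on. Write $s^+=\max(s,0)$ and $s^-=\max(-s,0)$, and set
$$k=\sqrt{\frac{1-\gamma}{1+\gamma}}\in(0,\infty),\qquad G(s)=G_k(s)=k^2s^+-s^-.$$
The function $G$ is increasing and positively homogeneous. It is concave if $k<1$, that is if $\gamma>0$, and convex if $k>1$. With $t/(1-\gamma)$ as the new time, the equation in (\ref{pb1}) becomes
\begin{equation}\label{eq}
u_t=G\big((u^m)_{xx}\big).
\end{equation}
In Sections 2--4 we allow $m=1$ unless we say otherwise.

A \emph{solution} is a function $u\in C(\R\times[0,\infty))$ that is positive, has continuous derivatives $u_t,u_x,u_{xx}$, and satisfies (\ref{eq}), for $t>0$. A \emph{sub-solution} is defined in the same way with $\le$ in (\ref{eq}). A solution is \emph{admissible} if it lies between two positive constants and $u(\cdot,0)$ is uniformly continuous. For periodic functions, an integral without limits is taken over one period.

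We always write $w=u^m$. Then
\begin{equation}\label{eqw}
w_t=m\,w^{1-1/m}G(w_{xx})=a(x,t)\,w_{xx},
\end{equation}
where at each point $a$ equals $mw^{1-1/m}$ or $k^2mw^{1-1/m}$. The function $\eta=\log u$ satisfies
\begin{equation}\label{eqlog}
\eta_t=m\,e^{(m-1)\eta}\,G(\eta_{xx}+m\eta_x^2).
\end{equation}
If $u$ is a solution and $\lam>0$, then so are
\begin{equation}\label{scal}
\lam u(x,\lam^{m-1}t)\qquad\text{and}\qquad u(x_0+\lam x,\lam^2t).
\end{equation}

We quote the following facts about uniformly parabolic equations. Part (i) is due to Krylov and Safonov \cite{KS}. Part (ii) is the Evans--Krylov estimate with H\"older coefficients, which applies by (i) and because $G$ is convex or concave. Part (iii) is the existence theorem that follows from these estimates. See \cite{W} and \cite[Chapter XIV]{L}. Put $Q_R=(x_0-R,x_0+R)\times(t_0-R^2,t_0]$.

\begin{thm}\label{reg}
Let $0<a_1\le a_2$, and let $c:\R\to[a_1,a_2]$ be Lipschitz continuous.

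\noindent(i) There are $C>0$ and $\alpha\in(0,1)$, depending only on $a_1,a_2$, such that every bounded classical solution of $w_t=a(x,t)w_{xx}$ in $Q_R$, with $a_1\le a\le a_2$, satisfies $\osc_{Q_r}w\le C(r/R)^\alpha\osc_{Q_R}w$ for $0<r\le R$.

\noindent(ii) There is $\alpha'\in(0,1)$ such that every bounded classical solution of $w_t=c(w)G(w_{xx})$ in $Q_R$ is bounded in $C^{2+\alpha',1+\alpha'/2}(Q_{R/2})$ in terms of $R$, $k$, $a_1$, $a_2$, $\sup|w|$ and the Lipschitz constant of $c$.

\noindent(iii) For every continuous periodic $w_0$, the equation $w_t=c(w)G(w_{xx})$ has a classical solution with the same period, continuous up to $t=0$, such that $w(\cdot,0)=w_0$ and $\min w_0\le w\le\max w_0$.
\end{thm}

The next lemma needs no lower bound on the diffusion coefficient.

\begin{lem}\label{init}
Let $w\in C(\R\times[0,\infty))$ satisfy $|w|\le K$ and, classically for $t>0$, $w_t=a(x,t)w_{xx}$ with $0\le a\le a_2$. If $|w(x,0)-w(x_0,0)|\le\ve$ for $|x-x_0|\le r$, then
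$$|w(x_0,t)-w(x_0,0)|\le\ve+4Ka_2t/r^2.$$
\end{lem}
\Pf In the strip $|x-x_0|\le r$, compare $\pm(w-w(x_0,0))$ with the super-solution $\ve+2Kr^{-2}\big((x-x_0)^2+2a_2t\big)$. $\Box$

\begin{rem}\label{cpt}
Let $w_j$ be uniformly bounded classical solutions of $w_t=c_j(w)G(w_{xx})$ whose initial values have a common modulus of continuity. Suppose that the $c_j$ satisfy the hypotheses of Theorem \ref{reg} uniformly and converge to $c$. By Theorem \ref{reg}(ii) and Lemma \ref{init}, a subsequence converges, locally uniformly in $\R\times[0,\infty)$, to a classical solution of $w_t=c(w)G(w_{xx})$. $\Box$
\end{rem}

\section{A comparison principle and two estimates}

As in \cite{BM}, we carry out the comparison in the logarithmic variable.

\begin{thm}[Comparison principle]\label{comp}
Let $v$ be an admissible solution. Suppose that either $u$ is an admissible solution, or $u$ is a sub-solution, positive up to $t=0$, and $u,v$ have a common period in $x$. If $u\le v$ at $t=0$, then $u\le v$ everywhere.
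\end{thm}
\Pf Let $\ve>0$ and $\eta=\log u$. Define
$$\zeta(x,t)=\log v(x,\theta(t))+\ve(1+t),\qquad \theta(t)=\int_0^te^{(m-1)\ve(1+s)}\,ds.$$
By (\ref{eqlog}),
\begin{equation}\label{strict}
\zeta_t=\ve+m\,e^{(m-1)\zeta}G(\zeta_{xx}+m\zeta_x^2).
\end{equation}
The function $d(t)=\sup_x(\eta-\zeta)(x,t)$ is continuous on $[0,\infty)$. In the non-periodic case this follows from Theorem \ref{reg}(ii) and Lemma \ref{init}. Also, $d(0)\le-\ve$.

Suppose that $d$ has a first zero $t_*>0$. We may assume that the supremum at time $t_*$ is attained at some $x_*$. This is clear in the periodic case. Otherwise, we translate $u$ and $v$ along a maximizing sequence and pass to the limit by Remark \ref{cpt}. At $(x_*,t_*)$ we have $\eta=\zeta$, $\eta_x=\zeta_x$, $\eta_{xx}\le\zeta_{xx}$ and $\eta_t\ge\zeta_t$. Since $\eta$ is a sub-solution of (\ref{eqlog}), this contradicts (\ref{strict}). Hence $\eta<\zeta$, and we let $\ve\to0$. $\Box$

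\begin{rem}\label{semi}
For $f$ positive, continuous and periodic, there is thus exactly one admissible solution with data $f$. We denote it by $S_tf$. It has the period of $f$ and takes values in $[\min f,\max f]$. The maps $S_t$ are order preserving and form a semigroup. By (\ref{scal}),
\begin{equation}\label{hom}
S_t(\lam f)=\lam S_{\lam^{m-1}t}f,\qquad\lam>0.
\end{equation}
When $m=1$ constants may be added to solutions, so that data of any sign are allowed. $\Box$
\end{rem}

The following estimate is obtained by the scaling argument of B\'enilan and Crandall \cite{BC}.

\begin{lem}\label{flux}
Let $m>1$. Let $f\in C^2$ be positive with period $P$, and let $t_0>0$ be such that $(f^m)''\ge-f/((m-1)t_0)$. Put $u=S_tf$ and
$$J(t)=\frac{P\,\max_xu(x,t)}{(m-1)(t+t_0)}.$$
Then, for $t>0$,
$$\int (u_t)^+\,dx\le k^2J(t),\qquad|w_x|\le J(t),\qquad\osc_xw\le PJ(t).$$
\end{lem}
\Pf Let $\lam(h)=(1+h/t_0)^{-1/(m-1)}$. Since $\lam'=-\lam^m/((m-1)t_0)$, the function $\lam(t)f(x)$ is a sub-solution. Hence $S_hf\ge\lam(h)f$, and (\ref{hom}) gives
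$$u(x,t+h)\ge\lam(h)\,u\big(x,t/(1+h/t_0)\big).$$
Equality holds at $h=0$. Differentiating there, we find $u_t\ge-u/((m-1)(t+t_0))$. As $(u_t)^-=(w_{xx})^-$ and $\int w_{xx}\,dx=0$, it follows that
$$\int(w_{xx})^+dx=\int(w_{xx})^-dx\le J(t).$$
The three estimates follow, because $(u_t)^+=k^2(w_{xx})^+$ and $w_x$ has a zero in each period. $\Box$

\medskip
Our substitute for the conservation of mass is the next inequality.

\begin{lem}\label{mass}
Let $k<1$ and $u=S_tf$. Then $\int G\big(u(x,s)-u(x,t)\big)\,dx\ge0$ for $0\le s<t$.
\end{lem}
\Pf Considering the two signs of $w_{xx}$ separately, we see that $G(-u_t)=-k^2w_{xx}$. Hence $\int G(-u_t)\,dx=0$. Since $G$ is concave and positively homogeneous,
$$G\big(u(x,s)-u(x,t)\big)\ge\int_s^tG(-u_t(x,\tau))\,d\tau$$
for $s>0$. Integrate in $x$. The case $s=0$ follows by continuity. $\Box$

\section{Asymptotic behaviour and rapidly oscillating data}

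In this section, $f$ and $g$ are positive, continuous and periodic. Lemmas \ref{mean} and \ref{osc} are versions, for (\ref{eq}), of the stabilization to a constant and the homogenization of initial data studied by Alvarez and Bardi \cite{AB} for Bellman--Isaacs equations.

\begin{lem}\label{mean}
The function $S_tf$ converges uniformly, as $t\to\infty$, to a constant $\M[f]\in[\min f,\max f]$. The rate depends only on $m$, $k$, the period, and positive lower and upper bounds for $f$. Moreover,
$$\M[S_tf]=\M[f],\qquad\M[f(\lam\,\cdot)]=\M[f],\qquad\M[\lam f]=\lam\M[f]\qquad(\lam>0).$$
If $f$ and $g$ have a common period, then $f\le g$ implies $\M[f]\le\M[g]$, and
\begin{equation}\label{lip}
|\log\M[f]-\log\M[g]|\le\max|\log f-\log g|.
\end{equation}
\end{lem}
\Pf Let $P$ be the period. Theorem \ref{reg}(i), with $R=\sqrt t$ and $r=P$, gives $\osc_xw(\cdot,t)\le C(P^2/t)^{\alpha/2}$ for $t\ge P^2$. The minimum of $S_tf$ is non-decreasing in $t$ and the maximum is non-increasing. This proves the convergence and the rate. The identities and the monotonicity follow from (\ref{scal}) and Remark \ref{semi}. Monotonicity and homogeneity together give (\ref{lip}). $\Box$

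\medskip
For a continuous periodic $\xi$ of any sign, we write $\E[\xi]$ for the corresponding limit when $m=1$. That is, $\E[\xi]=\lim_{t\to\infty}z(\cdot,t)$, where
\begin{equation}\label{lin}
z_t=G(z_{xx}),\qquad z(\cdot,0)=\xi.
\end{equation}
The functional $\E$ describes $\M$ near the constants.

\begin{lem}\label{small}
We have $\log\M[e^{q\xi}]=q\,\E[\xi]+o(q)$ as $q\downarrow0$.
\end{lem}
\Pf Let $z_q(\cdot,t)=\big((S_{t/m}e^{q\xi})^m-1\big)/(mq)$. By (\ref{eqw}),
$$\partial_tz_q=(1+mqz_q)^{1-1/m}G(\partial_{xx}z_q).$$
The $z_q$ are uniformly bounded and $z_q(\cdot,0)\to\xi$ uniformly. By Remark \ref{cpt} and uniqueness, $z_q$ converges locally uniformly to the solution of (\ref{lin}). By Theorem \ref{reg}(i), the convergence of $z_q$ to a constant as $t\to\infty$ is uniform in small $q$. Hence $(\M[e^{q\xi}]^m-1)/(mq)\to\E[\xi]$. $\Box$

\medskip
We now show that $\M$ can be computed one scale at a time.

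\begin{lem}\label{osc}
Let $\Phi(x,y)$ be positive, continuous and $1$-periodic in each variable. For positive integers $N$, put
$$\Phi_N(x)=\Phi(x,Nx),\qquad\bar\Phi(x)=\M[\Phi(x,\cdot)].$$
For every $\ve>0$ there is a $T>0$ such that, for all large $N$,
\begin{equation}\label{osc1}
\max\big|\log S_{T/N^2}\Phi_N-\log\bar\Phi\big|\le\ve.
\end{equation}
In particular, $|\log\M[\Phi_N]-\log\M[\bar\Phi]|\le\ve$ for all large $N$.
\end{lem}
\Pf By (\ref{lip}), $\bar\Phi$ is continuous. By Lemma \ref{mean}, we may fix $T$ so that
\begin{equation}\label{osc2}
\big|\log\big(S_T\Phi(x,\cdot)\big)(y)-\log\bar\Phi(x)\big|\le\ve/2\qquad\text{for all }x,y.
\end{equation}
Suppose that (\ref{osc1}) fails at points $x_N\in[0,1]$, along a sequence $N\to\infty$. Write $Nx_N=j_N+y_N$, where $j_N$ is an integer and $0\le y_N<1$. We may assume that $x_N\to x_*$ and $y_N\to y_*$. The functions
$$U_N(y,s)=\big(S_{s/N^2}\Phi_N\big)\big((j_N+y)/N\big)$$
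are solutions with values in $[\min\Phi,\max\Phi]$. Their initial values $\Phi((j_N+y)/N,y)$ have a common modulus of continuity and converge locally uniformly to $\Phi(x_*,y)$. By Remark \ref{cpt} and Theorem \ref{comp}, $U_N\to S_s\Phi(x_*,\cdot)$ locally uniformly. Evaluating at $(y_N,T)$, we contradict (\ref{osc2}). The last assertion follows from (\ref{osc1}) and Lemma \ref{mean}. $\Box$

\section{Non-uniqueness of positive solutions}

From now on $m>1$. Consider the following condition:
\begin{equation}\label{cond}
\M[e^\xi]<e^{\E[\xi]}\quad\text{for some continuous periodic }\xi.
\end{equation}
If $k=1$, then $\M$ and $\E$ are both the arithmetic mean, and (\ref{cond}) is ruled out by the inequality of arithmetic and geometric means.

\begin{thm}\label{crit}
Assume (\ref{cond}) and let $\Lambda>1$. Then there are a continuous $1$-periodic $u_0\ge0$ and a number $\mu_0>0$ with the following property. For every $\mu\in[\mu_0,\Lambda\mu_0]$ there is a bounded $1$-periodic solution $u^\mu$ of (\ref{eq}), positive and classical for $t>0$, such that
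$$u^\mu(\cdot,0)=u_0\qquad\text{and}\qquad u^\mu(\cdot,t)\to\mu\ \text{ uniformly as }t\to\infty.$$
Each $u^\mu$ is a locally uniform limit of solutions with strictly positive data.
\end{thm}
\Pf We divide the proof into four steps.

\medskip\noindent{\bf Step 1: The constants.}
After rescaling $x$, we may assume that $\xi$ has period $1$. Put $f=e^\xi/\M[e^\xi]$. Then $\M[f]=1$ and, by Lemma \ref{small},
$$\log\M[f^q]=q\big(\E[\xi]-\log\M[e^\xi]\big)+o(q).$$
By (\ref{cond}) we may fix $q\in(0,1)$ with $\M[f^q]>1$. Define
\begin{equation}\label{hj}
h_j=\M[f^q]^{-j/(1-q)},\qquad\text{so that}\qquad h_{j+1}^{1-q}\,\M[f^q]=h_j^{1-q},\quad j\ge0.
\end{equation}
Note that $h_0=1$ and $\sum h_j<\infty$. Choose $b\in(0,1)$ with $b^q\ge4\Lambda b$, and put $\mu_0=2b$ and $\ve_j=2^{-j-1}\log2$. Fix a continuous $\chi:[0,\infty)\to[0,1]$ with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$.

\medskip\noindent{\bf Step 2: Two sequences of data.}
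We construct positive, continuous, $1$-periodic functions $B_j$, and we set
$$A_j=\max\big(B_j,\;h_j^{1-q}B_j^q\big).$$
Let $B_0=b$, so that $A_0=b^q$. Given $B_j$, put $s(x)=\chi(B_j(x)/h_j)$ and
$$\Phi(x,y)=B_j(x)\,\frac{f(y)^{s(x)}}{\M[f^{s(x)}]},\qquad
\Psi(x,y)=\max\big(\Phi(x,y),\;h_{j+1}^{1-q}\Phi(x,y)^q\big).$$
Both functions are continuous by (\ref{lip}). We claim that, in the notation of Lemma \ref{osc},
\begin{equation}\label{mart}
\bar\Phi=B_j\qquad\text{and}\qquad\bar\Psi\ge A_j.
\end{equation}
The first relation holds by the homogeneity of $\M$, and it gives $\bar\Psi\ge B_j$. This proves the second relation where $B_j\ge h_j$, since $A_j=B_j$ there. Where $B_j(x)<h_j$ we have $s(x)=1$ and $\Phi(x,\cdot)=B_j(x)f$. By (\ref{hj}),
$$\bar\Psi(x)\ge h_{j+1}^{1-q}B_j(x)^q\,\M[f^q]=h_j^{1-q}B_j(x)^q=A_j(x).$$
Thus (\ref{mart}) holds.

Apply Lemma \ref{osc} to $\Phi$ and to $\Psi$ with $\ve=\ve_j$, and define $B_{j+1}=\Phi_N$ for a large $N$. Then $A_{j+1}=\Psi_N$. If $N$ is large enough, we have
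\begin{equation}\label{step}
\M[B_{j+1}]\le e^{\ve_j}\M[B_j],\qquad\M[A_{j+1}]\ge e^{-\ve_j}\M[A_j],
\end{equation}
and there is a time $t_j\le2^{-j-1}$ such that
\begin{equation}\label{step2}
S_{t_j}B_{j+1}\ge e^{-\ve_j}B_j.
\end{equation}
Since $\sum\ve_j=\log2$, (\ref{step}) yields
\begin{equation}\label{gap}
\M[B_j]\le2b=\mu_0\qquad\text{and}\qquad\M[A_j]\ge b^q/2\ge\Lambda\mu_0\qquad\text{for all }j.
\end{equation}

\medskip\noindent{\bf Step 3: The common limit.}
Let $K=\max f/\min f$. Where $B_j\ge2h_j$ we have $B_{j+1}=B_j$. Elsewhere $0<B_{j+1}\le KB_j\le2Kh_j$. Hence
$$|B_{j+1}-B_j|\le2Kh_j.$$
Also, $0\le A_j-B_j\le h_j$. Therefore $A_j$ and $B_j$ converge uniformly to the same continuous function $u_0\ge0$.

Let $\mu\in[\mu_0,\Lambda\mu_0]$. By (\ref{gap}) and (\ref{lip}), there is a convex combination $D_j$ of $A_j$ and $B_j$ with $\M[D_j]=\mu$. Then $D_j\ge B_j$ and $D_j\to u_0$ uniformly.

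\medskip\noindent{\bf Step 4: The solutions.}
The solutions $u_j=S_tD_j$ are uniformly bounded. We bound them from below. If $1/2\le\lam\le1$, then (\ref{hom}) and (\ref{step2}) give
$$S_{\lam^{1-m}t_l}(\lam B_{l+1})\ge\lam e^{-\ve_l}B_l.$$
Fix $i<j$ and use this for $l=j-1,j-2,\dots,i$ in turn, starting with $\lam=1$. We obtain $S_\tau B_j\ge B_i/2$ at some time $\tau\le2^{m-1}\sum_{l\ge i}t_l\le2^{m-1-i}$. The minimum of a solution does not decrease in time, so
\begin{equation}\label{low}
u_j(x,t)\ge\tfrac12\min B_i>0\qquad\text{for }t\ge2^{m-1-i}\text{ and }j>i.
\end{equation}
By (\ref{low}) and Theorem \ref{reg}(ii), a subsequence of $u_j$ converges, locally in $C^{2,1}(\R\times(0,\infty))$, to a positive classical solution $u^\mu$.

The functions $D_j^m$ have a common modulus of continuity, and the coefficient $a$ in (\ref{eqw}) is bounded above uniformly in $j$. By Lemma \ref{init}, $u_j^m(\cdot,t)\to D_j^m$ as $t\to0$, uniformly in $x$ and $j$. Hence $u^\mu$ is continuous up to $t=0$ with $u^\mu(\cdot,0)=u_0$, and the convergence is locally uniform in $\R\times[0,\infty)$. Finally, by Lemma \ref{mean},
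$$\M[u^\mu(\cdot,1)]=\lim\M[u_j(\cdot,1)]=\lim\M[D_j]=\mu.$$
Since $u^\mu(\cdot,1+t)=S_tu^\mu(\cdot,1)$, the solution $u^\mu$ tends to $\mu$. $\Box$

\medskip
We can now state the main result.

\begin{thm}\label{main}
For every $\gamma\in(-1,1)\setminus\{0\}$ there is an $m_0(\gamma)>1$, and for every $m>1$ there is a $\gamma_0(m)\in(0,1)$, such that the following holds. Let $n\ge1$ and suppose that either
$$\text{(i) }\ \gamma\ne0\ \text{ and }\ m\ge m_0(\gamma),\qquad\text{or}\qquad\text{(ii) }\ m>1\ \text{ and }\ \gamma_0(m)\le\gamma<1.$$
Then there is a continuous periodic $u_0\ge0$ for which (\ref{pb1}) has a continuum of bounded periodic solutions that are continuous in $\R^n\times[0,\infty)$, and positive and classical for $t>0$. They converge to distinct constants as $t\to\infty$.
\end{thm}
\Pf Condition (\ref{cond}) holds in case (i) by Lemma \ref{ap1} if $\gamma>0$, and by Lemma \ref{ap3} if $\gamma<0$. It holds in case (ii) by Lemma \ref{ap2}. Apply Theorem \ref{crit} and regard the solutions as functions of $x_1$. $\Box$

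\begin{rem}
The maximal solution is $\bar u=\lim_{\ve\downarrow0}S_t(u_0+\ve)$. Every $u^\mu$ lies below $\bar u$, and at most one of them equals $\bar u$. For strictly positive data the maximal solution is the one given by $S_t$. Hence the maximal solution does not depend continuously on the data in the uniform norm, and $S_t$ has no continuous extension to non-negative data. By Theorem \ref{comp}, $u_0$ must vanish somewhere. Thus strict positivity, which is assumed in the comparison principle of \cite{BM}, cannot be weakened in Theorem \ref{comp} to positivity for $t>0$. $\Box$
\end{rem}

\begin{rem}
Let $F$ be positively homogeneous of degree one. Suppose that $F(e\otimes e)>0>F(-e\otimes e)$ for some unit vector $e$. For functions of $x\cdot e$, equation (\ref{pb2}) reduces to (\ref{eq}) after a change of the time scale, with $k^2=F(e\otimes e)/|F(-e\otimes e)|$. So uniqueness fails for (\ref{pb2}) if $k\ne1$ and $m$ is large, and also if $m>1$ and $k$ is small. The first case includes both Pucci operators, for any two distinct ellipticity constants. The second includes the minimal Pucci operator, for any $m>1$, when the ellipticity ratio is large. $\Box$
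\end{rem}

\begin{rem}
We do not determine the exact set of pairs $(m,\gamma)$ for which uniqueness fails. Our data are periodic and merely continuous, and we make no claim about compactly supported or H\"older continuous data. The equation of \cite{PV} corresponds to $k=1$ for functions of one variable, and so it is not covered. $\Box$
\end{rem}

\section{Appendix I: The condition (\ref{cond}) for $\gamma>0$}

Throughout this section $0<k<1$. Let $\xi$ be the even function of period $P=2+2k$ given by
\begin{equation}\label{xi}
\xi(x)=\begin{cases}\cos(\pi x/2),&|x|\le1,\\[2pt]-k\sin\big(\pi(x-1)/(2k)\big),&1\le x\le1+2k.\end{cases}
\end{equation}
At $x=1$ both expressions have value $0$, slope $-\pi/2$ and second derivative $0$. Thus $\xi\in C^2$. Moreover,
$$G(\xi'')=-\frac{\pi^2}{4}\xi,\qquad\xi''\ge-\frac{\pi^2}4,\qquad\int G(\xi)\,dx=k^2\cdot\frac4\pi-\frac{4k^2}{\pi}=0.$$
For $g>0$, the function $ge^{-\pi^2t/4}\xi$ solves the equation in (\ref{lin}). Hence $\E[g\xi]=0$, and to verify (\ref{cond}) it is enough to find $g>0$ with $\M[e^{g\xi}]<1$.

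Letting $t\to\infty$ in Lemma \ref{mass} and using that $G$ is increasing, we see that
\begin{equation}\label{test}
\M[f]\ge1\quad\text{implies}\quad\int G(S_tf-1)\,dx\ge0\ \text{ for every }t\ge0.
\end{equation}

\medskip\noindent{\bf Part 1: Fixed $k$ and large $m$}

\begin{lem}\label{ap1}
Let $0<k<1$. Then $\M[e^{\xi/m}]<1$ for all large $m$.
\end{lem}
\Pf Let $f=e^{\xi/m}$ and $u=S_tf$. We first show that, just to the left of $x=1$, $u$ rises above its initial value.

The initial value $w_0=e^\xi$ of $w$ does not depend on $m$, and $1/e\le w\le e$. In the time $s=mt$, (\ref{eqw}) reads $w_s=aw_{xx}$ with $\kappa\le a\le e$, where $\kappa=k^2/e$. By the maximum principle, $w\ge w_0-C_0s$ with $C_0=e\max|w_0''|$.

Since $w_0''(1)=\pi^2/4>2$, there is an $r\in(0,1)$ such that $w_0''\ge2$ for $|x-1|\le r$. On this interval,
$$\underline w=w_0+\kappa s-\tfrac12(x-1)^2$$
satisfies $\underline w_s\le a\underline w_{xx}$. We have $\underline w\le w$ at $s=0$, and also at $|x-1|=r$ for $s\le s_1=r^2/(2\kappa+2C_0)$. Hence, at $s=s_1$,
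$$w\ge w_0+\kappa s_1/2\qquad\text{for }|x-1|\le\rho=\sqrt{\kappa s_1}.$$
Put $v=S_{s_1/m}f$. On $[1-\rho,1]$ we have $1\le w_0\le w\le e$, and therefore
\begin{equation}\label{over}
f\ge1\qquad\text{and}\qquad v-f\ge\frac{\kappa s_1}{2em}.
\end{equation}

Suppose that $\M[f]\ge1$. By Lemma \ref{mass} and (\ref{test}),
$$\int\big(G(f-v)+G(v-1)\big)\,dx\ge0.$$
The integrand is at most $G(f-1)$, because $G$ is superadditive. Where $v\ge f\ge1$, it equals $G(f-1)-(1-k^2)(v-f)$. Using (\ref{over}), we obtain
$$m\int G(e^{\xi/m}-1)\,dx\ge\frac{(1-k^2)\rho\,\kappa s_1}{2e}.$$
The right side is positive and independent of $m$. The left side tends to $\int G(\xi)\,dx=0$ as $m\to\infty$. This is a contradiction for large $m$. $\Box$

\medskip\noindent{\bf Part 2: Fixed $m$ and small $k$}

\medskip
Here the point is that the high part of the data decays to a level independent of $g$ before the low part has been filled.

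\begin{lem}\label{ap2}
Let $m>1$. There are $g>0$ and $k_0\in(0,1)$ such that $\M[e^{g\xi}]<1$ for $0<k\le k_0$.
\end{lem}
\Pf Let $f=e^{g\xi}$, $u=S_tf$ and $U(t)=\max_xu(x,t)$. Constants $C,C_1,\dots$ depend only on $m$. Constants $C_g$ depend only on $m$ and $g$. We take $k$ small in terms of $m$ and $g$.

\medskip\noindent{\bf Step 1: Bounds independent of $g$.}
Since $(f^m)''\ge-\frac{\pi^2}4mg\,e^{(m-1)g}f$, Lemma \ref{flux} applies with some $t_0=t_0(m,g)$. As $P\le4$ and $U\le e^g$, we have $J\le C_g$.

On $I=[1,1+2k]$ we have $f\le1$. Hence $\int_I(u-1)\,dx\le k^2C_g$ for $t\le1$, and $u\le1+kC_g$ at some point of $I$. Since $|w_x|\le C_g$, it follows for small $k$ that
\begin{equation}\label{two}
w\le2\qquad\text{on }I\times[0,1].
\end{equation}
Lemma \ref{flux} now gives $U^m\le2+16U/((m-1)t)$ for $0<t\le1$. Put $\beta=m/(m-1)$. We conclude that
\begin{equation}\label{univ}
U(t)\le Ct^{-1/(m-1)}\qquad\text{and}\qquad|w_x|\le C_1t^{-\beta},\qquad0<t\le1.
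\end{equation}

\medskip\noindent{\bf Step 2: A barrier.}
For $|y|\le1/2$ and $0\le t\le1$, define
$$z(y,t)=k^{-1}\big(w(1+k+ky,t)-e^{-mgk/2}\big).$$
Since $\xi(1+k+ky)=-k\cos(\pi y/2)\le-k/2$, we have $z(\cdot,0)\le0$. Also, $z_y=w_x$ and $z_{yy}=kw_{xx}$. By (\ref{eqw}), (\ref{two}) and (\ref{univ}),
\begin{equation}\label{zeq}
z_t\le2m\,(z_{yy})^+\qquad\text{and}\qquad|z_y|\le C_1t^{-\beta}.
\end{equation}
Let $L=2\beta+4m+2$, $t_1=(4L)^{-2}$ and
$$\mathcal R=\big\{(y,t):\ 0<t\le t_1,\ |y|\le\tfrac12-L\sqrt t\big\}.$$
Choose $C_2$ with $C_2(e^{-L}-e^{-3L})>C_1$, and set
$$\psi=\psi_++\psi_-,\qquad\psi_\pm=C_2t^{-\beta}e^{-\sigma_\pm},\qquad\sigma_\pm=\frac{\frac12\mp y}{\sqrt t}.$$
Then $\partial_t\psi_\pm=(\sigma_\pm/2-\beta)\psi_\pm/t$ and $\partial_{yy}\psi_\pm=\psi_\pm/t$. In $\mathcal R$ we have $\sigma_\pm\ge L$, and so
\begin{equation}\label{psi}
\psi_t>2m\psi_{yy}>0.
\end{equation}
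On the side $y=\frac12-L\sqrt t$ we have $\sigma_+=L$ and $\sigma_-\ge3L$. Hence $\psi_y>C_1t^{-\beta}$ there. By symmetry, $\psi_y<-C_1t^{-\beta}$ on the other side.

Suppose that $\sup_{\mathcal R}(z-\psi)>0$. Since $\psi>0$ and $z(\cdot,0)\le0$, the supremum is attained at a point of $\mathcal R$. By the gradient bound in (\ref{zeq}), this point is not on either side. At that point $z_t\ge\psi_t$ and $z_{yy}\le\psi_{yy}$, which contradicts (\ref{zeq}) and (\ref{psi}). Thus $z\le\psi$ in $\mathcal R$. In particular, $z(y,t_1)\le C$ for $|y|\le1/4$.

\medskip\noindent{\bf Step 3: Conclusion.}
Assume that $mgk\le2$, so that $e^{-mgk/2}\le1-mgk/4$. By Step 2, on an interval of length $k/2$,
$$1-w(\cdot,t_1)\ge k\,(mg/4-C_3).$$
If $g>4C_3$, this gives $1-u(\cdot,t_1)\ge k(g/4-C_3)$ on that interval, because $1-u^m\le m(1-u)$. By (\ref{univ}), $u(\cdot,t_1)\le C_4$ everywhere. Therefore
$$\int G\big(u(x,t_1)-1\big)\,dx\le k^2\Big(4C_4-\frac12\Big(\frac g4-C_3\Big)\Big).$$
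We first fix $g$ so large that the right side is negative. We then choose $k_0$ so that the smallness conditions above hold for $k\le k_0$. By (\ref{test}), $\M[f]<1$. $\Box$

\section{Appendix II: The condition (\ref{cond}) for $\gamma<0$}

In this case we use data with a narrow dip. Step 1 below is a weak form of the anomalous decay found in \cite{KPV}, for which we give a direct proof.

\begin{lem}\label{ap3}
Let $k>1$. There is a smooth periodic $\xi$ such that $\M[e^\xi]<e^{\E[\xi]}$ for all large $m$.
\end{lem}
\Pf For $0<\delta<1/2$, let $\varphi$ be smooth and $2$-periodic, with $0\le\varphi\le1$, $\varphi=1$ for $|x|\le\delta$, and $\varphi=0$ for $2\delta\le|x|\le1$. Put $\xi=-\varphi$.

\medskip\noindent{\bf Step 1: A lower bound for $\E[\xi]$.}
Let $-z$ be the solution of (\ref{lin}). Then $z(\cdot,0)=\varphi$ and
$$z_t=k^2G_{1/k}(z_{xx})\le z_{xx}.$$
Hence $0\le z\le H$, where $H$ is the periodic solution of the heat equation with data $\varphi$.

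Let $\delta^2\le s<t\le1$. With an absolute constant $C$, we have
$$H(\cdot,t)\le C\delta t^{-1/2}\qquad\text{and}\qquad\int_{-1}^1x^2H(x,s)\,dx\le C\delta s.$$
Use the first bound for $|x|\le(st)^{1/4}$ and the second on the rest of $[-1,1]$. This gives
$$I(s,t):=\int\min\big(z(x,s),z(x,t)\big)\,dx\le C\delta\,(s/t)^{1/4}.$$
Lemma \ref{mass}, applied with $m=1$ and with $1/k$ in place of $k$, states that
$$\int\big(z(x,t)-z(x,s)\big)^+dx\le k^{-2}\int\big(z(x,s)-z(x,t)\big)^+dx.$$
Consequently $E(t)=\int z(x,t)\,dx$ is non-increasing, and $E(t)\le I(s,t)+k^{-2}E(s)$.

Let $\lam>1$ and let $l$ be a positive integer with $\delta^2\lam^l\le1$. Iterating along the times $\delta^2\lam^j$, $0\le j\le l$, we obtain
$$-2\E[\xi]=\lim_{t\to\infty}E(t)\le\delta\Big(4k^{-2l}+\frac{C\lam^{-1/4}}{1-k^{-2}}\Big).$$
Choose $\lam$ and $l$ large, and then $\delta$ small, depending only on $k$, so that
\begin{equation}\label{Elow}
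\E[\xi]\ge-\frac{\delta}{16k^2}.
\end{equation}
We keep $\delta$ and $\varphi$ fixed from now on.

\medskip\noindent{\bf Step 2: An upper bound for $\M[e^\xi]$.}
Let $f=e^\xi\le1$, $u=S_tf$ and $K=\max|\varphi''|$. Since $(f^m)''\ge-mKf$, Lemma \ref{flux} applies with $t_0=1/(m(m-1)K)$, and
$$J(t)\le\frac2{(m-1)(t+t_0)}.$$
Define $T$ by $T+t_0=t_0\,e^{(m-1)\delta/(8k^2)}$. Then
$$\int\big(u(x,T)-f(x)\big)^+dx\le k^2\int_0^TJ(t)\,dt\le\frac\delta4.$$
Since $f=1/e$ on $[-\delta,\delta]$, we have $u(\cdot,T)\le1/e+1/8<1/2$ at some point. By the oscillation bound of Lemma \ref{flux},
$$\M[f]^m\le\max_xw(x,T)\le2^{-m}+2J(T)\le2^{-m}+4mK\,e^{-(m-1)\delta/(8k^2)}.$$
Taking $m$-th roots and using (\ref{Elow}), we conclude that
$$\limsup_{m\to\infty}\M[e^\xi]\le e^{-\delta/(8k^2)}<e^{\E[\xi]}.\qquad\Box$$

\end{document}
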